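\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\begin{document}

\title[Convolutions of two symmetric squares]{The first moment and nonvanishing of Rankin--Selberg convolutions of two symmetric squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove an asymptotic formula, with a power saving, for the mean of the degree nine central values $L(1/2,\sym^2f\otimes\sym^2g)$ as the Hecke eigenforms $f$ and $g$ both vary in the weight aspect. In particular, infinitely many of these values are nonzero.
\end{abstract}
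\maketitle

\section{Introduction}
\subsection{The convolution of two symmetric squares}
Let $H_k$ be the set of normalized cuspidal Hecke eigenforms of even weight $k$ for $SL_2(\mathbb Z)$. Write $\lambda_f(n)$ for the Hecke eigenvalues of $f\in H_k$, scaled so that $\lambda_f(p)=\alpha_f(p)+\alpha_f(p)^{-1}$ with $|\alpha_f(p)|=1$. The lift $\sym^2f$ is a self-dual cusp form on $GL_3$ \cite{GJ}. For $f\in H_k$ and $g\in H_\ell$ with $k>\ell$, the Rankin--Selberg convolution of the two lifts is
\[
L(s,\sym^2f\otimes\sym^2g)=\prod_p\prod_{-1\le i,j\le1}\big(1-\alpha_f(p)^{2i}\alpha_g(p)^{2j}p^{-s}\big)^{-1}.
\]
Its product with $\zeta(s)$ is the symmetric square $L$-function of $f\otimes g$. The gamma factor is
\[
\gamma(s)=\pi^{-s/2}\Gamma(s/2)\prod_{\mu}(2\pi)^{-s}\Gamma(s+\mu),\qquad \mu=k-1,\ \ell-1,\ k+\ell-2,\ k-\ell,
\]
and the root number is $\prod_\mu i^{2\mu+1}=1$. The completed function is entire, bounded in vertical strips, and invariant under $s\to1-s$; see \cite{CP}.

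This paper concerns the central values of these $L$-functions. When $k$, $\ell$ and $k-\ell$ have size $K$, there are about $K^4$ pairs $(f,g)$ and the conductor is about $K^8$.

\subsection{The first moment}
Let $\omega_f=2\pi^2/\big((k-1)L(1,\sym^2f)\big)$ be the harmonic weight, so that $\sum_{f\in H_k}\omega_f\sim1$.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a fixed smooth function with compact support in $\{(x,y):x>y>0\}$. Then
\begin{multline*}
\sum_{k,\ell\ \mathrm{even}}\Omega\Big(\frac kK,\frac\ell K\Big)\sum_{f\in H_k}\sum_{g\in H_\ell}\omega_f\omega_g\,L(\tfrac12,\sym^2f\otimes\sym^2g)\\
=\zeta(\tfrac32)\zeta(2)\sum_{k,\ell\ \mathrm{even}}\Omega\Big(\frac kK,\frac\ell K\Big)\Big(\log\big(k\ell(k^2-\ell^2)\big)+C_0\Big)+O(K^{4/3+\varepsilon}),
\end{multline*}
where, with $\gamma_0$ denoting Euler's constant,
\[
C_0=2\gamma_0+3\frac{\zeta'}{\zeta}(\tfrac32)+4\frac{\zeta'}{\zeta}(2)+\frac12\frac{\Gamma'}{\Gamma}(\tfrac14)-\frac12\log\pi-4\log2\pi.
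\]
\end{theorem}

For nonzero $\Omega\ge0$ the main term has size $K^2\log K$. It is the one predicted by the moment conjectures of \cite{CFKRS}, as we explain in Section \ref{sec:coeff}. As far as we know this case of the conjectures was open, and we have not found in the literature a proof that infinitely many of these central values are nonzero.

For the symmetric squares themselves much is known. The first moment is understood in a single weight (see \cite{BF}). After averaging over the weight, the second moment was evaluated by Khan \cite{Kh} and the third by Das and Khan \cite{DK}. The last of these is the closest earlier result, since $L(s,\sym^2f)^3$ is what our $L$-function becomes when $g$ is replaced by a fixed Eisenstein series. The conductor there is $K^6$. Recently Huang and S\"odergren \cite{HS} found the first moment of symmetric cubes, and Blomer and Comtat \cite{BC} and Linn \cite{Li} that of symmetric squares on $GL_3$. The moments on $GL_3\times GL_3$ computed by Jana \cite{Ja} and Pan \cite{Pa} fix one form and let the other run over the full $GL_3$ spectrum, so they do not isolate the lifts. With two varying $GL_2$ forms, the degree six values $L(1/2,\sym^2f\otimes g)$ were averaged by Liu and Young \cite{LY} and by Sun and Ye \cite{SY}.

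\begin{coro}\label{cor}
For large $K$ there are $\gg K^{2-\varepsilon}$ pairs $f\in H_k$, $g\in H_\ell$ with $\ell<k\le K$ such that $L(1/2,\sym^2f\otimes\sym^2g)>\log K$.
\end{coro}
\begin{proof}
Take a nonzero $\Omega\ge0$ supported in $1>x>y>0$, and put $\Sigma=\sum\Omega(k/K,\ell/K)\asymp K^2$. The moment is asymptotic to $4\zeta(3/2)\zeta(2)\Sigma\log K$. The central values are real, and those not exceeding $\log K$ contribute at most $(1+o(1))\Sigma\log K$. Each remaining pair contributes $O(K^\varepsilon)$, by the convexity bound $K^{2+\varepsilon}$ and the estimate $\omega_f\omega_g\ll K^{-2+\varepsilon}$ of \cite{HL}.
\end{proof}

We do not obtain a positive proportion of nonvanishing. Nor do we remove the harmonic weights, or treat the range $k-\ell=o(K)$ where the conductor drops.

\subsection{Sketch of proof of Theorem \ref{thm:main}}
A model for the central value is $\sum_{n\le K^4}\lambda_f(n^2)\lambda_g(n^2)n^{-1/2}$. As in \cite{LY}, we use the Petersson formula for both forms, sum the Bessel functions over the weights, and apply Poisson summation in $n$. Put
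\begin{equation}\label{eq:Sc}
S_c(n)=S(n^2,1;c)\,e(2n/c).
\end{equation}
If the average is normalized to have main term of size $\log K$, the critical off-diagonal term is roughly
\[
K^{-8}\sum_{c_1,c_2\asymp K^2}\ \sum_{n\asymp K^4}S_{c_1}(n)S_{c_2}(\pm n).
\]
Weil's bound estimates this by $K^{2+\varepsilon}$. Both moduli are large, and their product is as long as the sum over $n$. Poisson summation therefore leaves the frequencies $|h|\le K^\varepsilon$, and each of them has trivial bound $K^\varepsilon$. We need further cancellation in all of them.

For $h\ne0$ the two complete sums are essentially the Jacobi symbols of $h(h-4c_2)$ modulo $c_1$ and of $h(h\mp4c_1)$ modulo $c_2$. They can be given a common numerator, and we arrive at
\[
K^{-4}\sum_{c_1,c_2\asymp K^2}\leg{h(h-4M)}{c_1c_2},\qquad M=c_2\pm c_1.
\]
On a line with $M$ fixed this is a character sum of a quadratic polynomial, in which we save a factor $K$. In the model sum the moduli are essentially restricted to be squarefree. The other Dirichlet coefficients of the $L$-function supply the missing square factors.

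For $h=0$ there are main terms. They come from $c_1=c_2$, and from moduli that are close to being squares. Each is a multiple of the integral of the weight function in $n$, and we choose the approximate functional equation so that this integral vanishes. The remainder is $O(K^{-2/3+\varepsilon})$.

\section{Useful formulas}
The value of $\varepsilon>0$ may change from line to line, and ``negligible'' means $O(K^{-A})$ for every $A$. Implied constants may depend on $\varepsilon$, $A$ and $\Omega$. They depend at most polynomially on finitely many Schwartz seminorms of any auxiliary test function. We often use that $O((Px)^\varepsilon)$ integers up to $x$ divide $P^\infty$, and that $\sum w^{-1/2}\ll\log 2x$ over squarefull $w\le x$.

\subsection{Approximate functional equation}
Let $a_{f,g}(n)$ be the Dirichlet coefficients of our $L$-function and let $G(z)=(1-4z^2)e^{z^2}$. By \cite[Theorem 5.3]{IK},
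\begin{equation}\label{eq:afe}
L(\tfrac12,\sym^2f\otimes\sym^2g)=2\sum_n\frac{a_{f,g}(n)}{\sqrt n}V(n),\qquad
V(\xi)=\frac1{2\pi i}\int_{(2)}G(z)\frac{\gamma(\frac12+z)}{\gamma(\frac12)}\xi^{-z}\frac{dz}z.
\end{equation}
Giving $G$ a zero in order to remove polar terms is a standard device. We use it in the following form.

\begin{lemma}\label{lem:dyadic}
For $\xi\ge1$ and $(k/K,\ell/K)$ in the support of $\Omega$, we have
\[
\xi^{-1/2}V(\xi)=\sum_{R=1,2,4,\dots}R^{-1/2}W_R(\xi/R;k,\ell),
\]
where $W_R(t;k,\ell)$ is supported in $\frac12\le t\le2$ and $\int W_R(t;k,\ell)\,dt=0$. For fixed $\sigma>0$ and $j_0,j_1,j_2\geq0$,
\[
\partial_t^{j_0}(K\partial_k)^{j_1}(K\partial_\ell)^{j_2}W_R\ll(K^4/R)^\sigma.
\]
\end{lemma}
\begin{proof}
Define $U$ like $V$, with the entire function $G(z)/(\frac12-z)$ in place of $G(z)$. Then $(\xi^{1/2}U(\xi))'=\xi^{-1/2}V(\xi)$. Take a smooth partition $1=\sum_{j\in\mathbb Z}\varpi(\xi/2^j)$ with $\varpi$ supported in $[\frac12,2]$, and put $W_R(t)=\frac d{dt}\big(\varpi(t)t^{1/2}U(Rt)\big)$. The bounds follow from Stirling's formula on the line $\mathrm{Re}\,z=\sigma$.
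\end{proof}

\subsection{Petersson trace formula}
We need only the special case \cite[Chapter 3]{Iw}
\begin{equation}\label{eq:pet}
\sum_{f\in H_k}\omega_f\lambda_f(m^2)=\delta_{m=1}+2\pi i^k\sum_{c\ge1}\frac{S(m^2,1;c)}cJ_{k-1}\Big(\frac{4\pi m}c\Big).
\end{equation}
We use two bounds of Weil \cite[Chapter 11]{IK}. The first is $|S(m,1;c)|\le\tau(c)c^{1/2}$. The second is
\begin{equation}\label{eq:weil}
\Big|\sum_{x\bmod p}\leg{P(x)}{p}e\Big(\frac{jx}p\Big)\Big|\le2\sqrt p,
\end{equation}
for an odd prime $p$ and a squarefree $P\in\mathbb F_p[x]$ of degree one or two.

\subsection{Kloosterman sums at squares}
For coprime $c,c'$ the sums \eqref{eq:Sc} satisfy $S_{cc'}(n)=S_c(\overline{c'}n)S_{c'}(\overline cn)$. Also $S(m,1;c)=\mu(c)$ when $c\mid m^\infty$. Hence
\begin{equation}\label{eq:common}
S_{dc}(sn)=\mu(d)S_c\big((s/d)n\big)\qquad\text{if } d\mid s^\infty,\ (c,s)=1,
\end{equation}
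where the right side means zero unless $d$ is squarefree.

Define Fourier coefficients $r_c(m)$ by
\begin{equation}\label{eq:fourier}
S_c(n)=\sum_{m\bmod c}r_c(m)e(mn/c),\qquad\text{and put}\quad\|r_c\|^2=\sum_{m\bmod c}|r_c(m)|^2.
\end{equation}
The description of these coefficients by quadratic congruences goes back to Kuznetsov and Bykovskii; see \cite{By,BF}. Part (b) below is the evaluation used in \cite{LY}.

\begin{lemma}\label{lem:r}
The function $c\mapsto r_c(m)$ is real and multiplicative. Put $D=m(m-4)$.
\begin{enumerate}
\item[(a)] Let $p$ be odd. Then $r_p(m)=(\frac Dp)$. If $p\nmid D$, then $r_{p^j}(m)=0$ for $j\ge2$. If $p\,\|\,D$, then $|r_{p^j}(m)|\le1$ for all $j$.
\item[(b)] We have $r_c(0)=\varphi(b)$ if $c=b^2$, and $r_c(0)=0$ if $c$ is not a square.
\item[(c)] We have $r_c(m)\ll c^\varepsilon b$, where $b^2$ is the largest square dividing $(c,D)$.
\item[(d)] The function $\|r_c\|^2$ is multiplicative and at most $\tau(c)^2c$. For odd $p$, $\|r_p\|^2=p-2$.
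\end{enumerate}
\end{lemma}
\begin{proof}
Selberg's identity \cite[Chapter 4]{Iw} gives
\[
S(n,n;c)e(2n/c)=\sum_{d\mid(n,c)}d\,S_{c/d}(n/d).
\]
Comparing Fourier coefficients, we get $N_c(m)=\sum_{d\mid c}r_d(m)$, where $N_c(m)$ counts the roots of $a^2-(m-2)a+1$ modulo $c$. This proves multiplicativity, and shows that $r_{p^j}=N_{p^j}-N_{p^{j-1}}$.

The polynomial has discriminant $D$. For odd $p\nmid D$ we have $N_{p^j}=1+(\frac Dp)$ for all $j\ge1$. For odd $p\mid D$ we have $N_p=1$, and $N_{p^j}=0$ for $j\ge2$ if $p\,\|\,D$. Further, $N_{p^j}(0)=p^{\lfloor j/2\rfloor}$. Completing the square gives $N_{p^j}\ll p^{\lfloor\min(j,v_p(D))/2\rfloor}$ for every $p$. These facts give (a)--(c). Part (d) follows from the Chinese remainder theorem, Parseval's identity, Weil's bound and (a).
\end{proof}

\section{The Dirichlet coefficients and the moment conjecture}\label{sec:coeff}
We write the $L$-function in a form to which \eqref{eq:pet} applies directly.

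\begin{lemma}\label{lem:beta}
For $\mathrm{Re}\,s>1$,
\begin{equation}\label{eq:series}
L(s,\sym^2f\otimes\sym^2g)=\sum_{u,v,w\ge1}\beta(u,v,w)\sum_{n\ge1}\frac{\lambda_f(n^2u^2)\lambda_g(n^2v^2)}{(nw)^s},
\end{equation}
where $\beta$ is jointly multiplicative, symmetric in $u,v$, and independent of $f,g$. It has the following properties.
\begin{enumerate}
\item[(a)] We have $\beta(u,v,w)\ll w^\varepsilon$, and $\beta(u,v,w)=0$ unless $w$ is squarefull and $uv\mid w$.
\item[(b)] The value $\beta(1,p^j,p^j)$ is $1$ for even $j$ and $0$ for odd $j$.
\item[(c)] We have $\beta(1,v,w)=\sum_{b^2\mid(v,w)}\beta'(v/b^2,w/b^2)$, where $\beta'(r,w')\ll w'^\varepsilon$ vanishes unless $w'$ is squarefull and $r^2\mid w'$.
\item[(d)] We have $\sum_w\beta(1,1,w)w^{-s}=\zeta(2s)\zeta(3s)\zeta(4s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $x=p^{-s}$, $y=\alpha_f(p)^2$, $z=\alpha_g(p)^2$, and $\chi_a(y)=y^{-a}+\dots+y^a=\lambda_f(p^{2a})$. The $\chi_a$ are the irreducible characters of $SO_3$. Expand the Euler factor as
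\[
\mathcal L=\prod_{-1\le i,j\le1}(1-xy^iz^j)^{-1}=\sum_{a,b\ge0}P_{a,b}(x)\chi_a(y)\chi_b(z).
\]
Since $(1-y^{-1})\chi_a(y)=y^a-y^{-a-1}$, the series $P_{a,b}$ is the coefficient of $y^az^b$ in $(1-y^{-1})(1-z^{-1})\mathcal L$. Define $\beta$ by
\[
\sum_{d\ge0}\beta(p^a,p^b,p^d)x^d=P_{a,b}-xP_{a-1,b-1},
\]
omitting the second term if $ab=0$. Then \eqref{eq:series} follows by telescoping.

For $a,b\ge1$ the last expression is the coefficient of $y^az^b$ in $(1-y^{-1})(1-z^{-1})(1-xyz)\mathcal L$. Every monomial $x^dy^iz^j$ in this series has $i+j\le d$. For $ab=0$ we use instead that the monomials of $\mathcal L$ have $i,j\le d$. In both cases $\beta(p^a,p^b,p^d)\neq0$ forces $a+b\le d$. No term has $d=1$, because $\mathcal L=1+x\chi_1(y)\chi_1(z)+O(x^2)$. Counting monomials gives $|\beta(p^a,p^b,p^d)|\le4\binom{d+8}8$. This proves (a).

The part of $\mathcal L$ with $a=0$ is the graded character of the $SO_3$-invariant polynomials in three vectors. These form a free module over the polynomial ring in the six inner products, with basis $1$ and the determinant \cite[Chapter II]{We}. Hence
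\begin{equation}\label{eq:P0b}
\sum_bP_{0,b}(x)\chi_b(z)=(1+x^3)\prod_{-1\le i\le j\le1}(1-x^2z^{i+j})^{-1}.
\end{equation}
The only monomials $x^dz^j$ here with $j\ge d$ are the powers of $x^2z^2$, which gives (b).

Define $\beta'$ multiplicatively by $\sum_d\beta'(p^b,p^d)x^d=P_{0,b}-x^2P_{0,b-2}$, omitting the second term if $b<2$. After multiplication by $1-x^2z^2$, every monomial in \eqref{eq:P0b} has $2j\le d$. So $\beta'(p^b,p^d)\ne0$ forces $2b\le d$ when $b\ge2$. The same holds for $b<2$, since there is no term with $d=1$. This gives (c).

Finally, the product in \eqref{eq:P0b} is the graded character, in the variable $x^2$, of the polynomials in a symmetric $3\times3$ matrix. Their $SO_3$-invariants are freely generated in degrees $1,2,3$. Thus
\[
P_{0,0}=\frac{1+x^3}{(1-x^2)(1-x^4)(1-x^6)}=\frac1{(1-x^2)(1-x^3)(1-x^4)}.\qedhere
\]
\end{proof}

Put $\mathcal Z(s)=\zeta(2s)\zeta(3s)\zeta(4s)$. The recipe of \cite{CFKRS} keeps the terms $n=u=v=1$ of \eqref{eq:series} on both sides of the functional equation. It therefore predicts the mean value $\mathcal Z(s)+\mathcal Z(1-s)\gamma(1-s)/\gamma(s)$. The limit as $s\to1/2$ is
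\begin{equation}\label{eq:MT}
\zeta(\tfrac32)\zeta(2)\Big(\frac{\gamma'}{\gamma}(\tfrac12)+2\gamma_0+3\frac{\zeta'}\zeta(\tfrac32)+4\frac{\zeta'}\zeta(2)\Big).
\end{equation}
By Stirling's formula this equals $\zeta(\frac32)\zeta(2)\big(\log(k\ell(k^2-\ell^2))+C_0\big)+O(K^{-1})$.

\section{Summation formulas}
\subsection{Summing over the weight}
We need a version of a standard formula \cite[Section 5.5]{Iw} with a negligible error term.

\begin{prop}\label{prop:weight}
Let $\theta$ be smooth and supported in a fixed interval $[y_0,y_1]\subset(0,\infty)$. There are Schwartz functions $F_\pm$, with seminorms bounded independently of $K$, such that for $1\le m\le K^5$,
\[
\frac1K\sum_{k\ \mathrm{even}}\theta\Big(\frac kK\Big)\Big(\sum_{f\in H_k}\omega_f\lambda_f(m^2)-\delta_{m=1}\Big)=\sum_\pm\sum_{c\ge1}\frac{S_c(\pm m)}{\sqrt{cm}}F_\pm\Big(\frac{cK^2}m\Big)+O(K^{-A}).
\]
\end{prop}
\begin{proof}
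The expansion $\sin(x\cos2\pi t)=\sum_{l\ \mathrm{odd}}i^{l-1}J_l(x)e(lt)$ and Fourier inversion give
\[
\sum_{k\ \mathrm{even}}i^k\theta(k/K)J_{k-1}(x)=-\int_{\mathbb R}K\widehat\theta(Kt)e(t)\sin(x\cos2\pi t)\,dt.
\]
With negligible error, insert a smooth cutoff $\kappa(t)$ supported in $[-\frac14,\frac14]$ and equal to $1$ near $0$. Substitute $\tau=K\sin(\pi t)/\pi$. The integral becomes
\[
\int\psi(\tau)\sin\big(x-2\pi^2x\tau^2/K^2\big)\,d\tau,
\]
where $\psi$ is Schwartz uniformly in $K$. Its inverse Fourier transform is
\[
\check\psi(\sigma)=K\iint\theta(y)\kappa(t)e(t)\,e\big(K(\sigma\sin(\pi t)/\pi-yt)\big)\,dt\,dy.
\]
For $|\sigma|\le y_0/2$, integration by parts in $t$ shows that $\check\psi$ and all its derivatives are negligible. So we may alter $\psi$, by a negligible amount in $L^1$, to make $\check\psi$ vanish for $|\sigma|\le y_0/4$. By Plancherel's formula,
\[
\int\psi(\tau)e^{\mp2\pi^2ix\tau^2/K^2}d\tau=\frac{Ke^{\mp\pi i/4}}{\sqrt{2\pi x}}\int\check\psi(\sigma)e^{\pm i\sigma^2K^2/(2x)}d\sigma.
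\]
The last integral is a Schwartz function of $K^2/x$, because $\check\psi$ vanishes near $0$.

All errors so far are uniform in $x>0$. Insert the result in \eqref{eq:pet} for $c\le K^{10}$. The terms with $c>K^{10}$ are negligible on both sides, by $|J_{k-1}(x)|\le(x/2)^{k-1}$ and the decay of $F_\pm$.
\end{proof}

\subsection{Poisson summation}\label{sec:poisson}
Fix signs $\eta_1,\eta_2$ and Schwartz functions $F_1,F_2$, and put
\[
E_i(m)=\sum_{c\ge1}\frac{S_c(\eta_im)}{\sqrt{cm}}F_i\Big(\frac{cK^2}m\Big).
\]
Let $W$ be smooth and supported in $[\frac12,2]$, with
\begin{equation}\label{eq:meanzero}
\int W(t)\,dt=0.
\end{equation}
Define
\[
\Phi(y_1,y_2;\xi)=\int W(t)F_1(y_1/t)F_2(y_2/t)e(\xi t)\frac{dt}t.
\]
This is a Schwartz function of all three variables. For integers with $c_1\mid A_2$ and $c_2\mid A_1$, let
\begin{equation}\label{eq:T}
T_h(c_1,c_2;A_1,A_2)=\sum_{\substack{m_1\bmod c_1,\ m_2\bmod c_2\\A_1m_1+A_2m_2\equiv h\bmod c_1c_2}}r_{c_1}(m_1)r_{c_2}(m_2).
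\end{equation}
By \eqref{eq:fourier}, $T_h(c_1,c_2;s_1c_2,s_2c_1)$ is the $h$-th Fourier coefficient of $n\mapsto S_{c_1}(s_1n)S_{c_2}(s_2n)$ modulo $c_1c_2$. In particular it is $O((c_1c_2)^{1/2+\varepsilon})$. For $N>0$ and $X=N/K^2$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_nW\Big(\frac nN\Big)E_1(nu)E_2(nv)=\sum_{c_1,c_2\geq 1}\sum_{h\in\mathbb Z}\frac{T_h(c_1,c_2;\eta_1uc_2,\eta_2vc_1)}{\sqrt{uvc_1c_2}}\,\Phi\Big(\frac{c_1}{uX},\frac{c_2}{vX};\frac{hN}{c_1c_2}\Big).
\end{equation}

For $h\ne0$ we shall group terms according to $a_1=uc_2$ and $a_2=vc_1$. This leads to
\[
\mathcal T_{d,h}(a_1,a_2)=\sum_{u\mid a_1}\sum_{v\mid a_2}\beta(u,v,uvd)\,T_h\Big(\frac{a_2}v,\frac{a_1}u;\eta_1a_1,\eta_2a_2\Big).
\]

\begin{theorem}\label{thm:nonzero}
Let $d\ge1$ and $h\ne0$, and let $I_1,I_2\subset[1,Z]$ be intervals. Then
\[
\sum_{a_1\in I_1}\sum_{a_2\in I_2}\mathcal T_{d,h}(a_1,a_2)\ll(d|h|)^{O(1)}Z^{3/2+\varepsilon}.
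\]
\end{theorem}

\begin{theorem}\label{thm:zero}
Let $u,v\le K^{10}$ and $X>0$, and suppose that $Y=uvX\le K^3$. Under \eqref{eq:meanzero},
\[
\sum_{c_1,c_2\geq 1}\frac{T_0(c_1,c_2;\eta_1uc_2,\eta_2vc_1)}{\sqrt{c_1c_2}}\,\Phi\Big(\frac{c_1}{uX},\frac{c_2}{vX};0\Big)\ll K^\varepsilon Y^{2/3}.
\]
\end{theorem}

These two theorems are proved in Sections \ref{sec:nonzero} and \ref{sec:zero}.

\section{Asymptotic evaluation of the first moment}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Divide the moment by $K^2$, and insert \eqref{eq:afe}, \eqref{eq:series} and Lemma \ref{lem:dyadic}. By Deligne's bound, the terms with $R>K^{4+\varepsilon}$ are negligible. Now apply \eqref{eq:pet} to $f$ and to $g$.

The product of the two diagonal terms forces $n=u=v=1$. For given $k,\ell$, Lemma \ref{lem:beta}(d) shows that it contributes
\[
\frac2{2\pi i}\int_{(2)}\mathcal Z(\tfrac12+z)G(z)\frac{\gamma(\frac12+z)}{\gamma(\frac12)}\frac{dz}z,
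\]
up to a negligible error. Move the contour to $\mathrm{Re}\,z=-\frac16+\varepsilon$. The double pole at $z=0$ gives \eqref{eq:MT}, and the new integral is $O(K^{-2/3+\varepsilon})$.

In the other three terms we separate the variables. Choose $\theta_0\in C_c^\infty(0,\infty)$ with $\theta_0(x)\theta_0(y)=1$ on the support of $\Omega$. Fourier inversion gives
\[
\Omega(x,y)W_R(t;Kx,Ky)=\iint W_{\xi_1,\xi_2}(t)\,\theta_0(x)e(\xi_1x)\,\theta_0(y)e(\xi_2y)\,d\xi_1d\xi_2.
\]
Each $W_{\xi_1,\xi_2}$ satisfies \eqref{eq:meanzero}, and its derivatives are $O(K^\varepsilon(1+|\xi_1|+|\xi_2|)^{-A})$. We may therefore apply Proposition \ref{prop:weight} to the sums over $k$ and $\ell$ separately. Since $\beta$ is symmetric, it remains to bound
\begin{align*}
\mathcal C&=R^{-1/2}\sum_{v,w}\beta(1,v,w)W(w/R)E_2(v),\\
\mathcal O&=R^{-1/2}\sum_{u,v,w}\beta(u,v,w)\sum_nW(nw/R)E_1(nu)E_2(nv)
\end{align*}
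for $1\le R\le K^{4+\varepsilon}$, in the notation of Section \ref{sec:poisson}. The next two lemmas show that both are $O(K^{-2/3+\varepsilon})$.
\end{proof}

\begin{lemma}
We have $\mathcal C\ll K^{-1+\varepsilon}$.
\end{lemma}
\begin{proof}
Use Lemma \ref{lem:beta}(c) to write $v=b^2r$ and $w=b^2w'$, and put $B=(R/w')^{1/2}$. Then
\[
\mathcal C=\sum_{r,w'}\frac{\beta'(r,w')}{\sqrt{Rr}}\sum_c\frac1{\sqrt c}\sum_b\frac{S_c(\eta_2rb^2)}bW\Big(\frac{b^2}{B^2}\Big)F_2\Big(\frac{cK^2}{rb^2}\Big).
\]
We may assume $c\le C=rB^2K^{-2+\varepsilon}$. Since $r^2\le w'$, we have $rB\le R^{1/2}$, and so $C\ll K^\varepsilon B$.

Let $p\nmid2r'$. By \eqref{eq:fourier}, Lemma \ref{lem:r}(a) and the evaluation of the Gauss sum,
\[
\Big|\sum_{b\bmod p}S_p(r'b^2)e\Big(\frac{jb}p\Big)\Big|=\sqrt p\,\Big|\sumstar_{m\bmod p}\leg{m-4}{p}e\Big(\frac{-j^2\overline{4r'm}}p\Big)\Big|\le2p.
\]
The last step is \eqref{eq:weil} in the variable $\overline m$. Write $c=c_0c'$, where $c'$ is the product of the primes $p\,\|\,c$ with $p\nmid2r$. Twisted multiplicativity and Weil's bound modulo $c_0$ give
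\[
\sum_{b\bmod c}S_c(\eta_2rb^2)e(jb/c)\ll c^{1+\varepsilon}c_0^{1/2}.
\]
By Poisson summation the sum over $b$ is therefore $\ll B^{-1}(B/c+1)c^{1+\varepsilon}c_0^{1/2}\ll K^\varepsilon c_0^{1/2}$. Now $c_0$ is a squarefull number times a divisor of $2r$, so $\sum_{c\le C}(c_0/c)^{1/2}\ll K^\varepsilon C^{1/2}$. Hence
\[
\mathcal C\ll K^\varepsilon\sum_{r,\ w'\le2R}|\beta'(r,w')|\Big(\frac C{Rr}\Big)^{1/2}\ll K^{-1+\varepsilon}\sum_{\substack{w'\le2R\\ \text{squarefull}}}w'^{-1/2}\ll K^{-1+\varepsilon}.\qedhere
\]
\end{proof}

\begin{lemma}
We have $\mathcal O\ll K^{-2/3+\varepsilon}$.
\end{lemma}
\begin{proof}
The sum over $n$ is empty when $w>2R$, so we may sum over all $w\le K^{10}$. Apply \eqref{eq:poisson} with $N=R/w$. Write $w=uvd$, so that
\[
Y=uvX=\frac R{dK^2}\le K^{2+\varepsilon},\qquad Ruv=wK^2Y.
\]
By Theorem \ref{thm:zero} and Lemma \ref{lem:beta}(a), the terms with $h=0$ contribute
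\[
\ll K^\varepsilon\sum_{u,v,\ w\le K^{10}}\frac{|\beta(u,v,w)|}{\sqrt w}\,\frac{Y^{1/6}}K\ll K^{-2/3+\varepsilon}.
\]

For $h\ne0$ put $a_1=uc_2$ and $a_2=vc_1$. The factor multiplying $\beta\,T_h$ is then
\begin{equation}\label{eq:wt}
\frac1{\sqrt{Ra_1a_2}}\,\Phi\Big(\frac{a_2}Y,\frac{a_1}Y;\frac{hK^2Y}{a_1a_2}\Big),
\end{equation}
which no longer involves $u$ or $v$. With negligible error we may assume $a_i\le K^\varepsilon Y$ and $|h|K^2Y\le K^\varepsilon a_1a_2$. These conditions imply
\[
d|h|\le K^\varepsilon,\qquad R\ge K^{4-\varepsilon},\qquad K^{2-\varepsilon}\le a_1,a_2\le K^{2+\varepsilon},
\]
and we restrict the sum to this range. Here the condition $uvd\le K^{10}$ is automatic, so the sum over $u,v$ is exactly $\mathcal T_{d,h}(a_1,a_2)$. The function \eqref{eq:wt} and its derivatives under $a_i\partial_{a_i}$ are $O(K^{-4+\varepsilon})$. Partial summation and Theorem \ref{thm:nonzero} with $Z=K^{2+\varepsilon}$ bound these terms by $K^{-1+\varepsilon}$.
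\end{proof}

\section{Proof of Theorem \ref{thm:nonzero}}\label{sec:nonzero}
In this section $x\lessapprox y$ means $x\ll(d|h|)^{O(1)}Z^\varepsilon y$. Put
\[
A_i=\eta_ia_i,\qquad M=A_1+A_2,\qquad\Delta=h(h-4M).
\]
We sum separately over each line on which $M$ is constant.

\subsection{A pointwise bound}
Suppose that $(m_1,m_2)$ solves the congruence in \eqref{eq:T}. Then $A_im_i\equiv h\pmod{c_i}$ for $i=1,2$. It follows that $(c_i,A_i)\mid h$. Hence $(c_1,c_2)\mid h$, and there are at most $h^2$ solutions. Since $A_i\equiv M\pmod{c_i}$, we also have
\begin{equation}\label{eq:disc}
A_i^2m_i(m_i-4)\equiv\Delta\pmod{c_i}.
\end{equation}
Thus $(c_i,m_i(m_i-4))$ divides $\Delta$. Let $b_i^2$ be the largest square dividing $(c_i,\Delta)$. Lemma \ref{lem:r}(c) gives
\begin{equation}\label{eq:Tbound}
T_h(c_1,c_2;A_1,A_2)\lessapprox b_1b_2.
\end{equation}

If $b(a)^2$ is the largest square dividing $a$, we deduce that $\mathcal T_{d,h}(a_1,a_2)\lessapprox b(a_1)^2+b(a_2)^2$. As $\sum_{a\le Z}b(a)^2\ll Z^{3/2}$, any one line contributes $\lessapprox Z^{3/2}$. This disposes of the lines with $M\Delta=0$, of which there are at most two.

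\subsection{Extracting a character}
Fix $M$ with $M\Delta\ne0$, and put $P=2d|M\Delta|$. Write $a_i=a_i^0a_i'$ with $a_i^0\mid P^\infty$ and $(a_i',P)=1$. A common divisor of $a_1$ and $a_2$ divides $M$, so $(a_1',a_2')=1$. With $A_1,A_2$ held fixed, the Chinese remainder theorem shows that \eqref{eq:T} is jointly multiplicative in $(c_1,c_2)$. Therefore $\mathcal T_{d,h}$ is a product of local factors.

Suppose $p^\nu\,\|\,a_2'$ with $\nu\geq1$. Then $p\nmid a_1d$, and the factor at $p$ is
\[
\sum_{0\le j\le\nu}\beta(1,p^j,p^j)\,r_{p^{\nu-j}}(h\overline{A_1})=\leg{\Delta}{p}^\nu.
\]
Indeed, Lemma \ref{lem:beta}(b) restricts $j$ to be even, while \eqref{eq:disc} and Lemma \ref{lem:r}(a) restrict $\nu-j$ to be $0$ or $1$. The primes dividing $a_1'$ behave in the same way. Hence
\begin{equation}\label{eq:factor}
\mathcal T_{d,h}(a_1,a_2)=\leg{\Delta}{a_1'a_2'}\sum_{ue_2=a_1^0}\ \sum_{ve_1=a_2^0}\beta(u,v,uvd)\,T_h(e_1,e_2;A_1,A_2).
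\end{equation}
There are $\lessapprox1$ choices of $u,v,e_1,e_2$, all of which divide $P^\infty$. We fix one choice, and may assume $(e_1,e_2)\mid h$.

Next fix $a_1'$ and $a_2'$ modulo $8|h|$. Along the line, $A_1$ and $A_2$ change by opposite amounts, which are now multiples of $8h[a_1^0,a_2^0]$. This number is divisible by $e_1e_2$. So the factor $T_h(e_1,e_2;A_1,A_2)$ is constant. By \eqref{eq:Tbound} it is $\lessapprox b_1b_2$, where $b_i^2\mid(e_i,\Delta)$. Write $\Delta=\Delta_0l^2$ with $\Delta_0$ squarefree and $l\geq1$. Since $(b_1,b_2)\mid h$,
\begin{equation}\label{eq:b1b2}
b_1b_2\le|h|\,[b_1,b_2]\le|h|\min\big(l,[a_1^0,a_2^0]\big).
\end{equation}
Let $q$ be the product of the primes that divide $\Delta_0$ but not $2h$. By quadratic reciprocity, the symbol in \eqref{eq:factor} is a constant times $(\frac{a_1'a_2'}q)$ on our residue classes.

\subsection{Summing along a line}
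Remove the conditions $(a_i',P)=1$ by M\"obius inversion. This introduces conditions $\delta_i\mid a_i'$ with $\delta_i\mid P$. We may assume $(\delta_1\delta_2,q)=1$, since otherwise the symbol vanishes. The remaining pairs, if there are any, form a progression
\[
(a_1',a_2')=(x_1+y_1t,\ x_2+y_2t),\qquad\gcd(y_1,y_2)\mid8h\delta_1\delta_2,
\]
where $t$ runs through $n\le1+Z/[a_1^0,a_2^0]$ consecutive integers.

Let $p\mid q$. The two linear polynomials are not both constant modulo $p$. Also $p\nmid M$, because $p\mid h-4M$ and $p\nmid h$. A linear combination of the two polynomials equals $M$, so they have no common root modulo $p$. Their product is therefore either zero modulo $p$, or squarefree of degree one or two. By \eqref{eq:weil} and completion,
\[
\sum_t\leg{(x_1+y_1t)(x_2+y_2t)}{q}\lessapprox nq^{-1/2}+q^{1/2}.
\]
We have $|\Delta_0|/(2|h|)\le q\le|\Delta_0|$. Multiplying by $b_1b_2$ and using \eqref{eq:b1b2}, we see that the line contributes
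\[
\lessapprox Z|\Delta_0|^{-1/2}+|\Delta|^{1/2}.
\]
Distinct $M$ give distinct $\Delta$, and $|\Delta|\le9h^2Z$. Since $\sum_{0<|\Delta|\le x}|\Delta_0|^{-1/2}\ll x^{1/2}\log 2x$, the sum over all lines is $\lessapprox Z^{3/2}$. \qed

\section{Proof of Theorem \ref{thm:zero}}\label{sec:zero}
Put $\Psi(y_1,y_2)=\Phi(y_1,y_2;0)$. If $Y\le1$, then Weil's bound and the decay of $\Psi$ give the bound $O(Y^2)$. So assume $Y\ge1$.

The quantity $T_0$ is the mean value of $S_{c_1}(\eta_1un)S_{c_2}(\eta_2vn)$. Apply \eqref{eq:common} to each factor. This expresses the sum in the theorem as a combination, with coefficients $\mu(d_1)\mu(d_2)(d_1d_2)^{-1/2}$ for $d_1\mid u$ and $d_2\mid v$, of the sums
\[
\mathcal S=\sum_{(c_1,u)=(c_2,v)=1}\frac{T_0(c_1,c_2;s_1c_2,s_2c_1)}{\sqrt{c_1c_2}}\Psi\Big(\frac{c_1}{C_1},\frac{c_2}{C_2}\Big).
\]
Here $s_1=\eta_1u/d_1$, $s_2=\eta_2v/d_2$ and $C_i=|s_i|X\le Y$. It suffices to prove $\mathcal S\ll K^\varepsilon Y^{2/3}$.

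The congruence defining $T_0$ says that $s_1m_1/c_1+s_2m_2/c_2$ is an integer. As $(s_i,c_i)=1$, the fractions $m_i/c_i$ have the same reduced denominator $q$. Writing $c_i=qJ_i$, we obtain
\[
\mathcal S=\sum_{\substack{q,J_1,J_2\\(qJ_1,u)=(qJ_2,v)=1}}\frac{\mathcal R_q(J_1,J_2)}{q\sqrt{J_1J_2}}\Psi\Big(\frac{qJ_1}{C_1},\frac{qJ_2}{C_2}\Big),
\]
where, with inverses taken modulo $q$,
\[
\mathcal R_q(J_1,J_2)=\sumstar_{a\bmod q}r_{qJ_1}(a\overline{s_1}J_1)\,r_{qJ_2}(-a\overline{s_2}J_2).
\]
Put $\delta=s_2J_1+s_1J_2$ and $Q=Y^{1/3}$. With subscripts denoting restrictions on the sum, we have
\begin{equation}\label{eq:split}
\mathcal S=\mathcal S_{\delta\ne0,\,q>Q}-\mathcal S_{\delta=0,\,q\le Q}+\mathcal S_{\delta=0}+\mathcal S_{q\le Q}.
\end{equation}
We bound the first two terms absolutely. The last two require \eqref{eq:meanzero}.

\subsection{Large denominators}
Let $J^\flat$ be the product of the odd primes that divide $J$ exactly once. Since $J/J^\flat$ is squarefull or twice a squarefull number,
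\begin{equation}\label{eq:flat}
\sum_{J\le x}(J^\flat)^{-1/2}\ll x^{1/2+\varepsilon}.
\end{equation}

\begin{lemma}\label{lem:R}
Let $q'$ be the largest divisor of $q$ coprime to $2J_1J_2\delta$, so that $q'=1$ if $\delta=0$. Then
\[
\frac{\mathcal R_q(J_1,J_2)}{q\sqrt{J_1J_2}}\ll\frac{(qJ_1J_2)^\varepsilon}{q'\,(J_1^\flat J_2^\flat)^{1/2}}.
\]
\end{lemma}
\begin{proof}
Put $z_1=\overline{s_1}J_1$ and $z_2=-\overline{s_2}J_2$. The sum factors over primes. If $p^\nu\,\|\,q$ and $p^{\nu_i}\,\|\,J_i$, the factor at $p$ is
\[
\sumstar_{a\bmod p^\nu}r_{p^{\nu+\nu_1}}(az_1)\,r_{p^{\nu+\nu_2}}(az_2).
\]
By Lemma \ref{lem:r}(d), $\sum^*_ar_{p^{\nu+\nu_i}}(az_i)^2\le(\nu+\nu_i+1)^2p^{\nu+\nu_i}$. If $p$ is odd and $\nu_i=1$, Lemma \ref{lem:r}(a) improves this bound to $p^\nu$. Cauchy's inequality now gives the required estimate for every $p\nmid q'$.

If $p\mid q'$, then $\nu_1=\nu_2=0$, and $z_1,z_2$ are distinct units modulo $p$. For $\nu\ge2$, a nonzero term would need $az_1\equiv4\equiv az_2\pmod p$ by Lemma \ref{lem:r}(a), so the factor vanishes. For $\nu=1$ the factor is
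\[
\sumstar_{a\bmod p}\leg{z_1z_2(az_1-4)(az_2-4)}{p}.
\]
The quadratic has distinct roots, so this has absolute value at most $2$.
\end{proof}

In $\mathcal S_{\delta\ne0,\,q>Q}$ we may assume $q\le K^4$ and $J_i\le K^\varepsilon Y/Q$. For fixed $J_1,J_2$ there are $O(K^\varepsilon)$ choices of $q/q'$, and therefore $\sum_q1/q'\ll K^\varepsilon$. Lemma \ref{lem:R} and \eqref{eq:flat} give
\[
\mathcal S_{\delta\ne0,\,q>Q}\ll K^\varepsilon Y/Q.
\]

\subsection{Equal moduli}
Since $(s_i,J_i)=1$, the equation $\delta=0$ forces $J_1=J_2$ and $s_1=-s_2$. By Lemma \ref{lem:R} and \eqref{eq:flat},
\[
\mathcal S_{\delta=0,\,q\le Q}\ll K^\varepsilon\sum_{q\le Q}(Y/q)^{1/2}\ll K^\varepsilon(YQ)^{1/2}.
\]

When $s_1=-s_2$, the terms with $\delta=0$ are exactly those with $c_1=c_2=c$, and for these $T_0=\|r_c\|^2$. By Mellin inversion,
\[
\mathcal S_{\delta=0}=\frac1{2\pi i}\int_{(2)}C_1^z\Big(\sum_{(c,uv)=1}\frac{\|r_c\|^2}{c^{1+z}}\Big)\Big(\int W(t)t^{z-1}dt\Big)\Big(\int_0^\infty F_1(y)F_2(y)y^{z-1}dy\Big)dz.
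\]
By Lemma \ref{lem:r}(d), the Dirichlet series is $\zeta(z)$ times an Euler product that converges absolutely and is $O(K^\varepsilon)$ for $\mathrm{Re}\,z\ge2/3$. The pole at $z=1$ is cancelled by \eqref{eq:meanzero}. Moving the contour to $\mathrm{Re}\,z=2/3$ gives
\[
\mathcal S_{\delta=0}\ll K^\varepsilon Y^{2/3}.
\]

\subsection{Small denominators}
Fix $q\le Q$, and put $u_1=u$, $u_2=v$. By Lemma \ref{lem:r}(b), $\mathcal R_q$ vanishes unless $J_i=j_ib_i^2$ with $j_i\mid q^\infty$ and $(b_i,q)=1$. We may assume $j_i\le K^4$, which leaves $O(K^\varepsilon)$ choices of $j_1,j_2$. Fix one of them.

Define functions on $(\mathbb Z/q\mathbb Z)^\times$ by $\rho_1(a)=r_{qj_1}(a\overline{s_1}j_1)$ and $\rho_2(a)=r_{qj_2}(-a\overline{s_2}j_2)$. Expanding them in Dirichlet characters gives
\[
\mathcal R_q(J_1,J_2)=\varphi(b_1)\varphi(b_2)\sumstar_{a\bmod q}\rho_1(ab_1^2)\rho_2(ab_2^2)=\varphi(b_1)\varphi(b_2)\sum_{\chi\bmod q}\kappa_\chi\,\chi^2(b_1)\overline\chi^2(b_2).
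\]
The coefficients $\kappa_\chi$ do not depend on $b_1,b_2$. By Cauchy's inequality and Parseval's identity,
\[
\sum_\chi|\kappa_\chi|\le\|r_{qj_1}\|\,\|r_{qj_2}\|\ll K^\varepsilon q\sqrt{j_1j_2}.
\]
So the contribution of $q,j_1,j_2$ to $\mathcal S$ is
\begin{equation}\label{eq:BB}
\ll K^\varepsilon\max_\chi\Big|\int W(t)B_1(t)B_2(t)\frac{dt}t\Big|,\qquad B_i(t)=\sum_{(b,qu_i)=1}\chi_i(b)\frac{\varphi(b)}bF_i\Big(\frac{b^2}{tD_i}\Big),
\end{equation}
where $\chi_1=\chi^2$, $\chi_2=\overline\chi^2$ and $D_i=C_i/(qj_i)\le Y/q$.

Write $\varphi(b)/b=\sum_{e\mid b}\mu(e)/e$, and detect coprimality by M\"obius inversion. If $\chi^2$ is not principal, the P\'olya--Vinogradov inequality gives
\[
\sum_{b\le x,\ (b,qu_i)=1}\chi_i(b)\frac{\varphi(b)}b\ll K^\varepsilon q^{1/2}\log(2+x).
\]
Hence $B_i(t)\ll K^\varepsilon q^{1/2}$, and \eqref{eq:BB} is $O(K^\varepsilon q)$.

If $\chi^2$ is principal, the same partial sum equals $\varrho_ix+O(K^\varepsilon\log(2+x))$ for a constant $0\le\varrho_i\le1$. Partial summation then gives
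\[
B_i(t)=\varrho_i(tD_i)^{1/2}\int_0^\infty F_i(y^2)\,dy+O(K^\varepsilon).
\]
The product of the two main terms is a constant times $t$, so it integrates to zero by \eqref{eq:meanzero}. In this case \eqref{eq:BB} is $O(K^\varepsilon(Y/q)^{1/2})$.

Summing over $q\le Q$, we obtain
\[
\mathcal S_{q\le Q}\ll K^\varepsilon\big(Q^2+(YQ)^{1/2}\big).
\]
Since $Q=Y^{1/3}$, all four terms in \eqref{eq:split} are $O(K^\varepsilon Y^{2/3})$. \qed

\end{document}
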